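# Lifting derived equivalences through spherical localizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a smooth and proper DG category can be recovered from its localization at spherical objects. Every equivalence between two such localizations lifts to the original categories, uniquely up to spherical twists. Lifts also exist for Hom-finite localizations at Calabi–Yau collections of dimension 2 or 3, and at those of quiver type in higher dimension.

We deduce that the graded surface with conical singularities is a complete derived invariant of the associated pinched gentle algebra, in the homologically smooth case. We also deduce that derived equivalences between surfaces with rational double points, or between Gorenstein threefolds with small resolutions, lift to the resolutions.

## 1. Introduction

### 1.1. Context

In this paper we ask how much of a category is lost when some of its spherical objects are sent to zero. For smooth and proper categories, we show that only the corresponding spherical twists are lost.

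Such quotients model degenerations. Following Auroux, Jeffs [J22] defines the Fukaya category of a singular fibre by localizing that of a nearby smooth fibre. Bodin [Bod24] computed the localization of the partially wrapped Fukaya category of a graded surface [HKK17] at simple closed curves. It is the perfect derived category of a *pinched gentle algebra*, and these algebras correspond to dissected surfaces with conical singularities. That paper constructs some derived equivalences and leaves open how far the singular surface models the derived category. For gentle algebras, the surface is known to be a complete derived invariant [LP20, APS23, Opp19, JSW23, Opp25].

The same quotients occur in algebraic geometry. The derived category of a nodal variety is the quotient of a categorical resolution by spherical objects [KS23, CGG+]. That of a threefold with a small resolution is a quotient by a 3-Calabi–Yau subcategory [BKS18]. The theorems of Bridgeland [Bri02] and Van den Bergh [VdB04] compare two resolutions of one variety. Here we start from an arbitrary equivalence between two quotients, which need not come from any map of spaces.

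Our proof has a global step and a local step. Efimov [Efi17] attaches to a DG category $\mathcal B$ a category at infinity $\mathcal B_\infty$, and computes it when $\mathcal B$ is a quotient of a smooth and proper category $\mathcal C$. We show that, if the Serre functor preserves the kernel, then $\mathcal C$ is obtained by gluing $\mathcal B$ to a completion $\widehat{\mathcal C}$ along $\mathcal B_\infty$. This is a categorical form of Beauville–Laszlo gluing [BL95].

The local step recovers $\widehat{\mathcal C}$ from $\mathcal B_\infty$. For a 1-spherical object, this means recovering $K[[u]]$ from $K((u))$. For a Calabi–Yau kernel we adapt three ideas from cluster theory: the fundamental domain [Ami09, Guo11, IY18], the lifting of cluster tilting objects to silting objects [IY18, HI25], and the recovery of a DG algebra as a connective cover [Boo21]. The closest precedent we know is local. Kalck and Yang [KY16] showed that the singularity category of an ADE singularity determines the relative singularity category of its Auslander resolution.

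The rest of this section states the results. Section 2 collects facts on DG categories, and Section 3 proves the gluing theorem. Sections 4 and 5 carry out the local step for the two kinds of kernels. Section 6 proves the main results.

### 1.2. Definitions and main results

**Conventions:** $K$ is a field. A *category* is a $K$-linear DG category up to Morita equivalence, represented by a pretriangulated and idempotent complete model. Functors and equivalences are DG quasi-functors. Quotients are idempotent completions of Drinfeld quotients. We write $\hom(x,y)$ for a morphism complex, $\operatorname{Hom}^j(x,y)$ for its cohomology, $\langle-\rangle$ for the thick subcategory generated, and $\mathbb S$ for the Serre functor.

**Definition 1.1.** Let $\mathcal C$ be smooth and proper.

- For $d\in\mathbb Z$, an object $S$ is *$d$-spherical* if $\operatorname{Hom}^*(S,S)\cong K[x]/(x^2)$ with $|x|=d$, and $\mathbb SS\cong S[d]$. Its *twist* is the autoequivalence $T_S(y)=\operatorname{Cone}(\hom(S,y)\otimes S\to y)$ [ST01].
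- A *spherical collection* is a finite family of spherical objects $S_1,\dots,S_r$, of arbitrary dimensions, with $\hom(S_i,S_k)\simeq0$ for $i\ne k$.
- For $d\ge2$, a *$d$-Calabi–Yau collection* is a finite family $S_1,\dots,S_r$ such that
$$\mathbb SS_i\cong S_i[d],\qquad \operatorname{Hom}^0(S_i,S_k)=\delta_{ik}K,\qquad \operatorname{Hom}^{<0}(S_i,S_k)=0.$$
It is *of quiver type* if $\operatorname{Hom}^j(S_i,S_k)=0$ for $1<j<d-1$. This is automatic for $d\le3$.
- Let $q:\mathcal C\to\mathcal C/\mathcal N$ and $q':\mathcal C'\to\mathcal C'/\mathcal N'$ be quotient functors. A *lift* of an equivalence $\Phi:\mathcal C'/\mathcal N'\to\mathcal C/\mathcal N$ is an equivalence $F:\mathcal C'\to\mathcal C$ with $qF\cong\Phi q'$.

We write $\operatorname{DPic}(\mathcal C)$ for the group of isomorphism classes of autoequivalences, and $\operatorname{DPic}(\mathcal C,\mathcal N)$ for the stabilizer of $\mathcal N$.

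**Theorem 1.2.** *Let $\mathcal C,\mathcal C'$ be smooth and proper. Let $\mathcal N=\langle S_1,\dots,S_r\rangle\subset\mathcal C$ and $\mathcal N'\subset\mathcal C'$ be generated by spherical collections.*

1. *Every equivalence $\Phi:\mathcal C'/\mathcal N'\to\mathcal C/\mathcal N$ has a lift. It induces a bijection between the two collections, up to shifts.*
2. *Two lifts of $\Phi$ differ by a product of powers of the twists $T_{S_i}$. In particular there is an exact sequence*
$$\mathbb Z^r\longrightarrow\operatorname{DPic}(\mathcal C,\mathcal N)\longrightarrow\operatorname{DPic}(\mathcal C/\mathcal N)\longrightarrow1.$$

A category is *Hom-finite* if each space $\operatorname{Hom}^j(x,y)$ is finite-dimensional.

**Theorem 1.3.** *Let $\mathcal C,\mathcal C'$ be smooth and proper. Let $\mathcal N,\mathcal N'$ be generated by $d$-Calabi–Yau collections for the same $d\geq2$, at least one of them of quiver type. If $\mathcal C/\mathcal N$ is Hom-finite, then every equivalence $\mathcal C'/\mathcal N'\to\mathcal C/\mathcal N$ has a lift.*

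We make no claim for $d\ge4$ when neither collection is of quiver type.

### 1.3. Pinched surfaces and singular varieties

For surfaces we assume $\operatorname{char}K\ne2$ and use the terminology of [Bod24]. Let $\Sigma$ be a connected graded marked surface with Fukaya category $\mathcal W(\Sigma)$. We allow $\circ$-punctures but no $\bullet$-punctures, which is the homologically smooth case.

**Definition 1.4.** A *pinched surface* is such a $\Sigma$ with disjoint simple closed curves $\gamma_1,\dots,\gamma_r$ of winding number zero, such that every component of their complement meets $\partial\Sigma$. Contracting the curves produces the conical singularities.

An *isomorphism* of pinched surfaces is an orientation preserving diffeomorphism that respects the marked points, the punctures, the set of curves and the homotopy class of the line field. A pinched surface is *reduced* if no $\gamma_i$ is parallel to a boundary component with a single $\bullet$-point.

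By [Bod24] (Corollary 4.6 and Theorem 1.10), the quotient of $\mathcal W(\Sigma)$ by one rank one band object on each $\gamma_i$ is $\operatorname{per}(\Lambda)$ for a graded pinched gentle algebra $\Lambda$. This algebra does not depend on the parameters of the band objects. Non-reduced surfaces give nothing new: by [Bod24] (Remark 1.7), such a curve and the annulus it cuts off can be replaced by a puncture.

**Theorem 1.5.** *Let $\Lambda,\Lambda'$ be graded pinched gentle algebras of reduced pinched surfaces. Then $\operatorname{per}(\Lambda)\simeq\operatorname{per}(\Lambda')$ if and only if the pinched surfaces are isomorphic.*

**Theorem 1.6.** *Let $X,X'$ be complex projective varieties, and let $\Phi:D^b(\operatorname{coh}X')\to D^b(\operatorname{coh}X)$ be an equivalence.*

1. *Suppose that both are surfaces with rational double points and minimal resolutions $Y,Y'$, or that both are Gorenstein threefolds with small projective resolutions $Y,Y'$. Then $\Phi$ lifts to an equivalence $D^b(\operatorname{coh}Y')\to D^b(\operatorname{coh}Y)$.*
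2. *Suppose that both have dimension at least 2 and only nodes as singularities. Then $\Phi$ lifts to the crepant categorical resolutions of [KS23, CGG+], uniquely up to spherical twists.*

Bridgeland's equivalence between two small resolutions of one threefold is the case $\Phi=\mathrm{id}$ of (1). Further consequences are given in Remark 6.2.

## 2. Recollections on DG categories

Functor categories and pullbacks are taken in the homotopical sense [Toë07]. An object of a pullback is a pair of objects with an isomorphism between their images. Its morphism complexes are homotopy pullbacks. The derived category $\mathcal D(\mathcal C)$ is the ind-completion of $\mathcal C$. We use the following standard facts [Dri04, Toë07, BV03].

**(R1)** For a thick subcategory $\mathcal N\subset\mathcal T$ there are natural triangles
$$\operatorname*{colim}_{n\to y,\ n\in\mathcal N}\hom(x,n)\to\hom_{\mathcal T}(x,y)\to\hom_{\mathcal T/\mathcal N}(x,y).$$
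The colimit is filtered. If $y$ is a filtered colimit of objects of $\mathcal N$ and these are compact, it can be computed on that diagram.

**(R2)** For $\mathcal N\subset\mathcal C$ thick, every $M\in\mathcal D(\mathcal C)$ has a functorial triangle $\Gamma M\to M\to LM$, with $\Gamma M\in\mathcal D(\mathcal N)$ and $\hom(\mathcal N,LM)=0$. Both functors preserve colimits. For $x,y\in\mathcal C$ we have $\hom(x,Ly)=\hom_{\mathcal C/\mathcal N}(x,y)$. Every morphism from $\mathcal C$ to $\mathcal D(\mathcal N)$ factors through an object of $\mathcal N$.

**(R3)** Let $\mathcal C$ be smooth and proper, with generator $G$. Then $\hom(M,\mathbb Sx)\simeq\hom(x,M)^*$ for $x\in\mathcal C$ and $M\in\mathcal D(\mathcal C)$. Since the diagonal bimodule is perfect, we also have $M\in\langle\hom(G,M)\otimes_KG\rangle$.

**(R4)** For a DG algebra $R$, a functor $\operatorname{per}(R)\to\mathcal T$ amounts to an object $X$ and a morphism of DG algebras $R\to\hom(X,X)$. If $R$ is free on one generator of degree $w$, the space of morphisms $R\to R'$ is the space of degree $w$ cocycles of $R'$. Its homotopy groups are $H^{w-i}(R')$ for $i\ge0$.

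## 3. Gluing along the category at infinity

Let $\operatorname{Calk}=\mathcal D(K)/\operatorname{per}(K)$. For any category $\mathcal B$, composition with the quotient functor gives
$$h:\mathcal D(\mathcal B)=\operatorname{Fun}(\mathcal B^{op},\mathcal D(K))\longrightarrow\operatorname{Fun}(\mathcal B^{op},\operatorname{Calk}).$$

**Definition 3.1** [Efi17]. The *category at infinity* $\mathcal B_\infty$ is the thick subcategory generated by $h(\mathcal B)$.

An equivalence $\Phi:\mathcal B'\to\mathcal B$ induces an equivalence $\Phi_\infty$ with $\Phi_\infty h\cong h\Phi$.

**Setting 3.2.** The category $\mathcal C$ is smooth and proper with generator $G$, and $\mathcal N$ is a thick subcategory with $\mathbb S\mathcal N=\mathcal N$. We put $\mathcal B=\mathcal C/\mathcal N$ and $\widehat{\mathcal C}=\langle\Gamma G\rangle\subset\mathcal D(\mathcal N)$. Note that $\mathcal N\subset\widehat{\mathcal C}$.

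The next lemma and the first assertion of Proposition 3.4 are due to Efimov [Efi17]. We include proofs because we need the explicit functors.

**Lemma 3.3.** *The functor $h$ induces a fully faithful functor $\mathcal D(\mathcal C)/\mathcal C\to\operatorname{Fun}(\mathcal C^{op},\operatorname{Calk})$.*

*Proof:* Put $P=\hom(G,G)$. The complex of natural transformations between two functors $X,Y$ on $\mathcal C^{op}$ is $\hom_{P^e}(P,\hom(X(G),Y(G)))$. By (R1), the map $\hom_K(V,W)\to\hom_{\operatorname{Calk}}(V,W)$ has fibre $V^*\otimes W$. Hence the fibre of $\hom(M,N)\to\hom(hM,hN)$ is
$$\hom_{P^e}(P,\,M(G)^*\otimes N(G)).$$
This commutes with filtered colimits in $N$, because $P$ is a perfect bimodule. For $N\in\mathcal C$ it equals $\hom(M,N)$, because $hN=0$. So in general it equals $\operatorname{colim}_{c\to N}\hom(M,c)$, and (R1) concludes. $\square$

**Proposition 3.4.** *There is a functor $\pi:\widehat{\mathcal C}\to\mathcal B_\infty$ inducing an equivalence $\widehat{\mathcal C}/\mathcal N\simeq\mathcal B_\infty$. It fits into a pullback square*
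$$\begin{array}{ccc}\mathcal C&\xrightarrow{\ \Gamma\ }&\widehat{\mathcal C}\\ {\scriptstyle q}\downarrow&&\downarrow{\scriptstyle\pi}\\ \mathcal B&\xrightarrow{\ h\ }&\mathcal B_\infty.\end{array}$$

*Proof:* Restriction along $q$ identifies $\operatorname{Fun}(\mathcal B^{op},\operatorname{Calk})$ with a full subcategory of $\operatorname{Fun}(\mathcal C^{op},\operatorname{Calk})$. It sends $h(qx)$ to $h(Lx)$. Define $\pi(M)=h(M)[1]$. Since $hx=0$ for $x\in\mathcal C$, the connecting morphism $Lx\to\Gamma x[1]$ gives a natural isomorphism $hq\cong\pi\Gamma$.

An object of $\mathcal D(\mathcal N)$ is a filtered colimit of objects of $\mathcal N$. So (R1) shows that $\widehat{\mathcal C}/\mathcal N\to\mathcal D(\mathcal C)/\mathcal C$ is fully faithful. By Lemma 3.3, $\widehat{\mathcal C}/\mathcal N\to\mathcal B_\infty$ is fully faithful. Its image contains a generator, so it is an equivalence.

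Let $\mathcal P$ be the pullback and $\Theta:\mathcal C\to\mathcal P$ the induced functor. It embeds $\mathcal N$ by $n\mapsto(0,n)$. For $p=(b,M)\in\mathcal P$ we have
$$\hom(\Theta n,p)=\hom(n,M),\qquad\hom(p,\Theta n)=\hom(M,n).$$
For a second object $p'=(b',M')$, the fibre of $\hom(p,p')\to\hom(b,b')$ equals that of $\hom(M,M')\to\hom(\pi M,\pi M')$. It is therefore
$$\operatorname*{colim}_{n\to M'}\hom(M,n)=\operatorname*{colim}_{\Theta n\to p'}\hom(p,\Theta n).$$
By (R1), $\mathcal P/\mathcal N\to\mathcal B$ is fully faithful. Its composite with $\mathcal C/\mathcal N\to\mathcal P/\mathcal N$ is the identity of $\mathcal B$, so both functors are equivalences.

For $x\in\mathcal C$ and $n\in\mathcal N$ we have $\hom(n,x)\simeq\hom(n,\Gamma x)$. We also have $\hom(x,n)\simeq\hom(\Gamma x,n)$, because
$$\hom(Lx,n)\simeq\hom(\mathbb S^{-1}n,Lx)^*=0.$$
Thus $\Theta$ induces isomorphisms on the two outer terms of the triangles (R1), and is fully faithful. Its image is a thick subcategory that contains $\mathcal N$ and generates $\mathcal P/\mathcal N$. So the image is $\mathcal P$. $\square$

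The square is natural for equivalences of pairs $(\mathcal C,\mathcal N)$, and its bottom row depends only on $\mathcal B$. This gives the following corollary, in which primes refer to a second pair.

**Corollary 3.5.**

1. *Let $\Phi:\mathcal B'\to\mathcal B$ be an equivalence. If $\widehat F:\widehat{\mathcal C}'\to\widehat{\mathcal C}$ is an equivalence with $\pi\widehat F\cong\Phi_\infty\pi'$, then $\Phi$ has a lift that agrees with $\widehat F$ on $\mathcal N'$.*
2. *An autoequivalence $F$ of $\mathcal C$ with an isomorphism $\iota:qF\cong q$ induces an autoequivalence $\widehat F$ of $\widehat{\mathcal C}$ and an isomorphism $\theta:\pi\widehat F\cong\pi$. On objects $\Gamma x$, the latter is $h(\iota_x)$. If the pair $(\widehat F,\theta)$ is isomorphic to $(\mathrm{id},\mathrm{id})$, then $F\cong\mathrm{id}$.*

**Remark 3.6.** This section applies without change over a graded field $A=K[v^{\pm1}]$ with $|v|$ even. Extension of scalars gives a functor from $\mathcal B_\infty$ to the $A$-linear category $(\mathcal B\otimes A)_\infty$. It is natural for equivalences and sends $\pi M$ to $\pi(M\otimes A)$.

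## 4. Spherical kernels

**Setting 4.1.** In Setting 3.2, suppose that $\mathcal N$ is generated by a spherical collection $S_1,\dots,S_r$ of dimensions $d_i$. Put $w_i=1-d_i$. Let $R_i=K[u]$ with $|u|=w_i$ if $w_i\neq0$, and let $R_i=K[[u]]$ in degree zero if $w_i=0$.

**Lemma 4.2.** *There are objects $I_i$ with $\hom(I_i,I_i)\simeq R_i$ and $\widehat{\mathcal C}=\prod_i\langle I_i\rangle$, with the following properties.*

1. *We have $\hom(S_i,I_i)\simeq K$, and there is a triangle $S_i\to I_i\xrightarrow{u}I_i[w_i]$.*
2. *Every indecomposable object of $\widehat{\mathcal C}$ outside $\mathcal N$ is a shift of some $I_i$.*
3. *We have $\mathcal B_\infty=\prod_i\langle\pi I_i\rangle$ and $\operatorname{Hom}^*(\pi I_i,\pi I_i)=R_i[u^{-1}]$.*

*Proof:* By orthogonality $\mathcal D(\mathcal N)=\prod_i\mathcal D(\langle S_i\rangle)$. We work in one factor and drop the index.

In a minimal strictly unital $A_\infty$-model of $\hom(S,S)$, the product $m_n(x,\dots,x)$ has degree $nd+2-n$. For $n\ge3$ this is neither $0$ nor $d$, so $\hom(S,S)$ is formal. The same holds for the endomorphisms of the cone of $u$ over the free DG algebra $K[u]$ with $|u|=w$. Hence $\mathcal D(\langle S\rangle)$ is equivalent to the category of DG $K[u]$-modules with $u$-torsion cohomology, with $S$ corresponding to the simple module (compare [KYZ09]).

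Let $I$ be $K[u^{\pm1}]/K[u]$, shifted so that its socle is $S$. It is the union of the submodules $I_{(m)}$ killed by $u^m$. So $\hom(I,I)$ is the graded limit of the $K[u]/(u^m)$, which is $R$. Statement (1) is now clear.

Graded $K[u]$-modules have projective dimension at most one, so every DG module is isomorphic to its cohomology. Since $\hom(S,\Gamma G)=\hom(S,G)$ is finite-dimensional, the modules in $\widehat{\mathcal C}$ have finite-dimensional socle. They are therefore finite sums of shifts of $I$ and of the $I_{(m)}$. This proves (2) and $\widehat{\mathcal C}\subset\langle I\rangle$.

Suppose that no shift of $I$ is a summand of $\Gamma G$. Then, for any complex $V$, each object of $\langle V\otimes\Gamma G\rangle$ has cohomology killed by a power of $u$. But $I=\Gamma I$ is such an object by (R3), a contradiction. So $I\in\widehat{\mathcal C}$.

Finally, $u^m$ identifies $I/I_{(m)}$ with $I[mw]$. By (R1), passing to the quotient by $\mathcal N$ inverts $u$, which proves (3). $\square$

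**Lemma 4.3.** *Every $K$-algebra isomorphism $\varphi:K((t'))\to K((t))$ maps $K[[t']]$ onto $K[[t]]$.*

*Proof:* If $a\in t'K[[t']]$, then $1+a$ is an $n$-th power for every $n$ invertible in $K$. So $\varphi(1+a)$ has valuation zero, and $\varphi(a)\in K[[t]]$. The same argument applies to $\varphi^{-1}$. $\square$

**Proposition 4.4.** *Let $\Phi:\mathcal B'\to\mathcal B$ be an equivalence between two quotients as in Setting 4.1. There is an equivalence $\widehat F:\widehat{\mathcal C}'\to\widehat{\mathcal C}$ with $\pi\widehat F\cong\Phi_\infty\pi'$. It matches the spherical collections up to shifts.*

*Proof:* Nonzero homogeneous elements of $R_i[u^{-1}]$ are invertible. So the indecomposable objects of $\mathcal B_\infty$ are the shifts of the $\pi I_i$. Hence $\Phi_\infty$ matches the factors of Lemma 4.2, and we treat one factor at a time. Choose an isomorphism $\Phi_\infty\pi'I'\cong\pi I[n]$. It gives an isomorphism of graded algebras
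$$\varphi:R'[u'^{-1}]\to R[u^{-1}].$$

If $w=0$, then $w'=0$, and all the DG algebras involved are ordinary algebras. By Lemma 4.3, $\varphi$ restricts to an isomorphism $R'\to R$. By (R4), this defines $\widehat F$ with $\widehat FI'=I[n]$.

If $w\ne0$, then $\varphi(u')=cu^{\pm1}$ with $c\in K^*$. We claim that the exponent is $+1$. Suppose that it is $-1$, so that $w'=-w$. Apply Remark 3.6 with $|v|=2w$. As in Lemma 4.2, the endomorphism algebra of $\pi(I\otimes A)$ is the graded limit of the $K[u]/(u^m)\otimes A$, with $u$ inverted. Its degree zero part is $K((t))$, where $t=u^2v^{-1}$. For $I'$ we get $K((t'))$, where $t'=u'^2v$. The $A$-linear equivalence $(\Phi\otimes A)_\infty$ then induces an isomorphism $K((t'))\to K((t))$ sending $t'$ to a scalar multiple of $t^{-1}$. This contradicts Lemma 4.3.

Thus $\varphi(u')=cu$. Define $\widehat F$ by $I'\mapsto I[n]$ and $u'\mapsto cu$. The functors $\pi\widehat F$ and $\Phi_\infty\pi'$ are given by isomorphic objects and cohomologous cocycles, so they are isomorphic by (R4).

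In both cases, Lemma 4.2(1) gives $\widehat FS'\cong S[n]$. $\square$

**Proposition 4.5.** *An autoequivalence $F$ of $\mathcal C$ with $qF\cong q$ is isomorphic to a product of powers of the $T_{S_i}$.*

*Proof:* Choose $\iota:qF\cong q$, and let $(\widehat F,\theta)$ be as in Corollary 3.5(2). By Lemma 4.2(2), $\widehat FI_i$ is a shift of $I_i$. So $\theta$ determines a nonzero homogeneous element of $R_i[u^{-1}]$, up to a unit of $R_i$. Let $m_i(F,\iota)$ be its $u$-adic valuation. These integers are additive under composition.

For $F=T_{S_k}$, take $\iota=q(\varepsilon)^{-1}$, where $\varepsilon:\mathrm{id}\to T_{S_k}$ is the canonical morphism. By naturality of $hq\cong\pi\Gamma$, we have $\theta=\pi(\varepsilon)^{-1}$ on $\Gamma G$, hence on its summands. By Lemma 4.2(1), $\varepsilon$ is multiplication by $u$ on $I_k$, up to a unit. It is invertible on the other $I_i$. Thus $m_i(T_{S_k},\iota)=-\delta_{ik}$.

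After composing $F$ with twists, we may assume that all the $m_i$ vanish. We can then identify $\widehat FI_i$ with $I_i$ so that $\theta$ is the identity on $\pi I_i$. By (R4), each factor of $(\widehat F,\theta)$ becomes a point in the homotopy fibre of
$$\operatorname{Map}(R,R)\to\operatorname{Map}(R,R[u^{-1}])$$
over the localization map.

If $w=0$, this is an injection of sets. If $w\neq0$, the set of components of the fibre is $H^{w-1}(R[u^{-1}]/R)$. This group vanishes, because $w-1=-jw$ has no integer solution $j\ge1$. In both cases the fibre is connected. So $(\widehat F,\theta)\cong(\mathrm{id},\mathrm{id})$, and Corollary 3.5(2) concludes. $\square$

## 5. Calabi–Yau kernels

**Setting 5.1.** In Setting 3.2, suppose that $\mathcal N$ is generated by a $d$-Calabi–Yau collection with direct sum $S$, and that $\mathcal B$ is Hom-finite.

### 5.1. Weights

The category $\mathcal N$ has a bounded t-structure whose heart $\mathcal H$ is a length category with simple objects $S_i$ [KN13]. It extends to a t-structure on $\mathcal D(\mathcal N)$ that is compatible with filtered colimits and has heart $\operatorname{Ind}\mathcal H$ [AGH19] (Proposition 2.13). The subcategory $\mathcal D^{\ge a}$ consists of the $M$ with $\operatorname{Hom}^j(S,M)=0$ for $j<a$.

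Let $E$ be the injective hull of $S$ in $\operatorname{Ind}\mathcal H$. By Brown representability there is an object $I\in\mathcal D(\mathcal N)$ such that
$$\operatorname{Hom}^j(M,I)=\operatorname{Hom}(H^{-j}M,E)\quad\text{for all }M\in\mathcal D(\mathcal N).\tag{5.1}$$
Then $\operatorname{Hom}^*(S,I)$ is concentrated in degree zero, and $H^0I=E$.

Call $M\in\mathcal D(\mathcal N)$ *cofinite* if $\operatorname{Hom}^*(S,M)$ is finite-dimensional. Its *weights* are the $j$ with $\operatorname{Hom}^j(S,M)\ne0$. Objects of $\widehat{\mathcal C}$ are cofinite, because $\hom(S,\Gamma G)=\hom(S,G)$. The following lemma is in the spirit of [KN13].

**Lemma 5.2.** *Let $Y$ be cofinite with weights in $[a,b]$.*

1. *There is a triangle $Y_1\to Y\to J[-a]$, where $J\in\operatorname{add}I$ and $Y_1$ has weights in $[a+1,b]$. So $Y$ is an iterated extension of objects of $\operatorname{add}I[-j]$ with $a\le j\le b$.*
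2. *If $X\in\mathcal D^{\ge c}$, then $\operatorname{Hom}^j(X,Y)=0$ for $j>b-c$.*

*Proof:* The socle of $H^aY$ has finite length. So the injective hull of $H^aY$ is $H^0J$ for some $J\in\operatorname{add}I$. By (5.1) we get a morphism $Y\to J[-a]$, which is bijective on $\operatorname{Hom}^a(S,-)$. This proves (1). Statement (2) follows from (1) and (5.1). $\square$

### 5.2. Computation of $\widehat{\mathcal C}$

Let $\mathcal D_m\subset\mathcal D(\mathcal C)$ consist of the $M$ with $\operatorname{Hom}^j(G,M)=0$ for $j<m$. Since $S\in\langle G\rangle$ and $\hom(G,S)$ is bounded, there is a constant $e$ with
$$\Gamma\mathcal D_m\subset\mathcal D^{\ge m-e},\qquad\mathcal D^{\ge m}\subset\mathcal D_{m-e}.$$
For each $c\in\mathcal C$ and $m\gg0$ we have $\operatorname{Hom}^0(c,\mathcal D_m)=0$. By Serre duality, also $\operatorname{Hom}^0(\mathcal D_m,c)=0$ for $m\gg0$.

The next lemma is a variant of the approximation argument of [BV03].

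**Lemma 5.3.** *Suppose that $\operatorname{Hom}^*(G,M)$ is bounded below and finite-dimensional in each degree. Then $M$ is a summand of an object $Y$ with the following property: for every $m$ there are morphisms $c\to Y$ and $Y\to c'$, with $c,c'\in\mathcal C$, whose cones lie in $\mathcal D_m$.*

*Proof:* The complex $V=\hom(G,M)$ splits into a finite-dimensional part and a part in arbitrarily high degrees. So $V\otimes G$ has the property. By (R3), it suffices to show that the property passes to the cone of a morphism $Y_1\to Y_2$.

Choose $c_1\to Y_1$ with cone in $\mathcal D_{m+1}$. Then choose $c_2\to Y_2$ with cone in $\mathcal D_{m'}$, where $m'>m$ and $\operatorname{Hom}^0(c_1,\mathcal D_{m'})=0$. The composite $c_1\to Y_2$ lifts to $c_2$. The morphism $\operatorname{Cone}(c_1\to c_2)\to\operatorname{Cone}(Y_1\to Y_2)$ then has its cone in $\mathcal D_m$.

The other approximation is dual: choose $Y_2\to c_2'$ first, and use the vanishing of $\operatorname{Hom}^0(\mathcal D_{m'},c'_2)$. $\square$

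**Proposition 5.4.** *We have $\widehat{\mathcal C}=\langle I\rangle$. The cohomology objects of every object of $\widehat{\mathcal C}$ have finite length.*

*Proof:* *Step 1: each $H^j(\Gamma G)$ has finite length.* The complex $\hom(G,\Gamma G)$ is bounded below. It is finite-dimensional in each degree, because $\mathcal B$ is Hom-finite. Apply Lemma 5.3 to $\Gamma G$, and choose $c\to Y$ with cone in $\mathcal D_m$ for $m\gg j$. Composing with the retraction gives a morphism $c\to\Gamma G$ that is surjective on $H^j\Gamma(-)$. It factors through some $n\in\mathcal N$ by (R2). So $H^j(\Gamma G)$ is a quotient of $H^j(n)$.

*Step 2: $E$ has finite length.* By (R3), $I\in\langle V\otimes\Gamma G\rangle$ with $V=\hom(G,I)$. Both $V$ and $\Gamma G$ are bounded below. By Step 1, each cohomology object of $V\otimes\Gamma G$ has finite Loewy length. This property defines a thick subcategory, so $E=H^0I$ has finite Loewy length. Since $\operatorname{Hom}^1(S,S)$ is finite-dimensional, induction shows that each layer of the socle series of $E$ has finite length.

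It follows that the lowest cohomology object of a cofinite object has finite length. Truncating it away leaves a cofinite object. By induction, all cohomology objects of a cofinite object have finite length.

*Step 3: $I\in\widehat{\mathcal C}$.* By Step 2 we have $\tau_{\le m}I\in\mathcal N$ for all $m$, and $\tau_{>m}I\in\mathcal D_{m+1-e}$. So Lemma 5.3 applies to $I$. Choose $Y\to c'$ such that the fibre of $\Gamma Y\to\Gamma c'$ lies in $\mathcal D^{\ge1}$. By (5.1), the retraction $\Gamma Y\to I$ vanishes on this fibre, so it factors through $\Gamma c'$. Hence $I$ is a summand of $\Gamma c'$.

The reverse inclusion $\widehat{\mathcal C}\subset\langle I\rangle$ follows from Lemma 5.2. $\square$

In particular, $\mathcal H$ has an injective cogenerator. So it is the category of finite-dimensional modules over a finite-dimensional algebra.

### 5.3. Lifting objects from infinity

For $X\in\mathcal D(\mathcal N)$, Serre duality reads
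$$\operatorname{Hom}^j(X,S)\cong\operatorname{Hom}^{d-j}(S,X)^*.\tag{5.2}$$

**Lemma 5.5.** *Let $X,Y\in\widehat{\mathcal C}$, where $X$ has weights $\le b$ and $Y$ has weights $\ge a$. The map $\operatorname{Hom}^j(X,Y)\to\operatorname{Hom}^j(\pi X,\pi Y)$ is bijective for $j\le d-2+a-b$ and injective for $j=d-1+a-b$.*

*Proof:* The object $Y$ is the colimit of its truncations $\tau_{\le m}Y$, which lie in $\mathcal N\cap\mathcal D^{\ge a}$. By (5.2), $\operatorname{Hom}^j(X,\tau_{\le m}Y)=0$ for $j<d+a-b$. Now apply (R1). $\square$

**Lemma 5.6.** *Every object of $\mathcal B_\infty$ is isomorphic to $\pi X$ for some $X$ with weights in $[2-d,0]$.*

*Proof:* Let $X\in\widehat{\mathcal C}$. Replacing it by $\tau_{\ge2-d}X$ does not change $\pi X$. So we may assume that its weights lie in $[2-d,b]$. If $b>0$, we show how to lower $b$.

By (5.2), $\operatorname{Hom}^j(X,n)=0$ for $n\in\mathcal H$ and $j<d-b$. So $\operatorname{Hom}^{d-b}(X,-)$ is a left exact functor on $\mathcal H$ with finite-dimensional values. It is therefore represented by some $n_0\in\mathcal H$ and $f:X\to n_0[d-b]$. The map
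$$f^*:\operatorname{Hom}^i(n_0,n)\to\operatorname{Hom}^{i+d-b}(X,n)$$
is bijective for $i\le0$. It is injective for $i=1$. Indeed, if it kills an extension $0\to n\to n_1\to n_0\to0$, then $f$ lifts to $n_1[d-b]$, and representability yields a splitting.

Hence the fibre $X_1$ of $f$ satisfies $\operatorname{Hom}^j(X_1,S)=0$ for $j\le d-b$. By (5.2), its weights are at most $b-1$. They are at least $2-d$, since $n_0[d-b-1]\in\mathcal D^{\ge b+1-d}$. Moreover $\pi X_1\cong\pi X$. Iterating, we reach $b=0$.

Finally, Lemma 5.5 shows that $\pi$ is bijective on $\operatorname{Hom}^0$ between objects with weights in $[2-d,0]$. So idempotents lift, and the statement extends to summands of the objects $\pi X$. $\square$

**Lemma 5.7.** *Suppose that the collection is of quiver type. Then every object of $\widehat{\mathcal C}$ with weights in $[2-d,0]$ is a direct sum of objects whose weights lie in two consecutive degrees.*

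*Proof:* We may assume $d\ge4$. Then $\operatorname{Hom}^2(S,S)=0$, so $\mathcal H$ is hereditary. For $1\le j\le d-3$ we have
$$\operatorname{Hom}^j(S,\tau_{>0}I)\cong\operatorname{Hom}^{j+1}(S,E)=0.$$
Therefore $H^jI=0$ for $1\le j\le d-3$.

After a shift, it suffices to consider $X$ with weights in $[0,b]$, where $2\le b\le d-2$, and to split off weight $0$. Take an injective resolution $0\to H^0X\to E^0\to E^1\to0$. By (5.1), the last map lifts to a morphism $J^0\to J^1$ in $\operatorname{add}I$. Its fibre $Z$ has weights in $[0,1]$, and $H^jZ=0$ for $1\le j\le d-3$.

The inclusion $H^0X\to E^0$ defines a morphism $X\to J^0$. Its composite to $J^1$ vanishes by (5.1). So it lifts to $f:X\to Z$, which is an isomorphism on $H^0$. The fibre $X_1$ of $f$ has weights in $[1,b]$.

The connecting morphism $g:Z\to X_1[1]$ vanishes on $H^0$. By Lemma 5.2(1) and (5.1), it factors through an object with weights in $[1,d-3]$. But $\operatorname{Hom}^0(Z,I[-j])=\operatorname{Hom}(H^jZ,E)=0$ for $1\le j\le d-3$. So $g=0$ and $X\cong X_1\oplus Z$. We conclude by induction. $\square$

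**Proposition 5.8.** *Let $\Phi:\mathcal B'\to\mathcal B$ be an equivalence between two quotients as in Setting 5.1, with the same $d$. Suppose that the collection generating $\mathcal N$ is of quiver type. Then there is an equivalence $\widehat F:\widehat{\mathcal C}'\to\widehat{\mathcal C}$ with $\pi\widehat F\cong\Phi_\infty\pi'$.*

*Proof:* By Lemma 5.6, choose $P$ with weights in $[2-d,0]$ and $\pi P\cong\Phi_\infty\pi'I'$. Lemmas 5.2 and 5.5, applied to $I'$, give
$$\operatorname{Hom}^j(\pi P,\pi P)=0\quad\text{for }0<j\le d-2.$$

*We first show that $\operatorname{Hom}^j(P,P)=0$ for $j>0$.* For $j>d-2$ this is Lemma 5.2(2). Let $0<j\le d-2$, so that $d\ge3$. By Lemma 5.7, it is enough to consider summands $X,Y$ of $P$ with weights in $[b-1,b]$ and $[a,a+1]$.

If $j>a-b+2$, then $\operatorname{Hom}^j(X,Y)=0$ by Lemma 5.2(2). Otherwise $j\le d-1+a-b$. In that case Lemma 5.5 embeds $\operatorname{Hom}^j(X,Y)$ in $\operatorname{Hom}^j(\pi X,\pi Y)=0$.

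*We next construct $\widehat F$.* Consider the morphisms of DG algebras
$$\hom(I',I')\longrightarrow\hom(\pi P,\pi P)\longleftarrow\hom(P,P).$$
Both are bijective on cohomology in degrees $\le0$, by Lemma 5.5. Both sources have no cohomology in positive degrees. So both identify their source with the connective cover $\tau_{\le0}\hom(\pi P,\pi P)$. Since $\widehat{\mathcal C}'=\langle I'\rangle$, (R4) gives a fully faithful functor $\widehat F$ with $\widehat FI'=P$ and $\pi\widehat F\cong\Phi_\infty\pi'$.

*Finally we show that $\widehat F$ is essentially surjective.* By Lemma 5.6 and a shift, there is $X'\in\widehat{\mathcal C}'$ with weights in $[0,d-2]$ and $\Phi_\infty\pi'X'\cong\pi I$. By Lemma 5.2(1), the object $X=\widehat FX'$ is an iterated extension of objects of $\operatorname{add}P[-j]$ with $0\le j\le d-2$. So its weights lie in $[2-d,d-2]$.

By Lemma 5.5, $\pi$ is bijective on $\operatorname{Hom}^0(I,X)$, on $\operatorname{Hom}^0(X,I)$ and on $\operatorname{Hom}^0(I,I)$. The isomorphism $\pi X\cong\pi I$ and its inverse therefore lift, and exhibit $I$ as a summand of $X$. Proposition 5.4 concludes. $\square$

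## 6. Proof of the main results

*Proof of Theorem 1.2:* The Serre functors preserve both kernels. Statement (1) follows from Proposition 4.4 and Corollary 3.5(1).

If $F_1,F_2$ are lifts of $\Phi$, then $qF_1F_2^{-1}\cong q$, and Proposition 4.5 applies. The twists $T_{S_i}$ commute by orthogonality and induce the identity on $\mathcal C/\mathcal N$. This gives the exact sequence. $\square$

*Proof of Theorem 1.3:* After inverting the equivalence if necessary, we may assume that the collection generating $\mathcal N$ is of quiver type. Apply Proposition 5.8 and Corollary 3.5(1). $\square$

For surfaces we use the following result of Opper. It is Theorem B of [Opp25] together with the construction of the geometrisation map given there; see [Opp19] for the ungraded case. We write $X_a$ for an object of the Fukaya category attached to an arc $a$.

**Theorem 6.1** [Opp25]. *Let $\operatorname{char}K\ne2$. Graded marked surfaces with equivalent Fukaya categories are isomorphic. If they have no punctures and $F$ is an equivalence, the isomorphism $f$ can be chosen so that $F(X_a)$ is a shift of $X_{f(a)}$ for every embedded arc $a$ not homotopic into the boundary.*

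*Proof of Theorem 1.5:* An isomorphism of pinched surfaces induces an equivalence of the Fukaya categories that matches the band objects, up to parameters and shifts [HKK17]. The quotient does not depend on these choices. This proves one implication.

For the converse, form $\Sigma^+$ by replacing each puncture of $\Sigma$ with a boundary component carrying one $\circ$-point and one $\bullet$-point. Then $\mathcal W(\Sigma^+)$ is smooth and proper. Let $S_1,\dots,S_r$ be the band objects on the $\gamma_i$. Let $S_{r+1},\dots,S_s$ be the objects given by the boundary arcs of the new components. Let $\gamma_{r+1},\dots,\gamma_s$ be simple closed curves parallel to those components.

Localizing at a boundary arc removes the corresponding stop [HKK17] (§3.5). Hence
$$\operatorname{per}(\Lambda)\simeq\mathcal W(\Sigma^+)/\langle S_1,\dots,S_s\rangle.$$
Morphisms in $\mathcal W(\Sigma^+)$ are described by intersections, and the Serre functor moves the endpoints of arcs along the boundary [HKK17, OPS18]. These descriptions show that $S_1,\dots,S_s$ is a spherical collection. They also give
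$$\dim\operatorname{Hom}^*(X_a,S_i)=|a\cap\gamma_i|$$
for every embedded arc $a$ not homotopic into the boundary. Here $|a\cap\gamma_i|$ is the minimal number of intersections.

Suppose that $\operatorname{per}(\Lambda)\simeq\operatorname{per}(\Lambda')$. Theorem 1.2 gives an equivalence $F:\mathcal W(\Sigma^+)\to\mathcal W(\Sigma'^+)$. After renumbering the second collection, it sends each $S_i$ to a shift of $S_i'$. Let $f$ be as in Theorem 6.1. Then $|f(a)\cap f(\gamma_i)|=|f(a)\cap\gamma_i'|$ for all arcs $a$ as above. A simple closed curve is determined by its intersection numbers with the arcs of a triangulation. So $f(\gamma_i)$ is isotopic to $\gamma_i'$ for all $i$.

If $\Sigma^+$ is an annulus having a boundary component with a single $\bullet$-point, then so is $\Sigma'^+$. In that case $r=r'=0$, and the first assertion of Theorem 6.1 concludes.

Otherwise, a boundary component with a single $\bullet$-point is determined by its parallel curve. The curves coming from punctures are parallel to such components. By Definition 1.4 and reducedness, the pinching curves are not. So $f$ matches punctures with punctures and pinching curves with pinching curves. After an isotopy, it induces an isomorphism of pinched surfaces. $\square$

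*Proof of Theorem 1.6:* In case (1), the resolution $p:Y\to X$ has fibres of dimension at most one, and $Rp_*\mathcal O_Y=\mathcal O_X$. So $Rp_*$ identifies $D^b(\operatorname{coh}X)$ with the quotient of $D^b(\operatorname{coh}Y)$ by the kernel of $Rp_*$ [BKS18] (Theorem 2.14).

This kernel is generated by the sheaves $\mathcal O_C(-1)$, where $C\cong\mathbb P^1$ runs over the finitely many contracted curves [Bri02, VdB04]. Since $\omega_Y|_C$ is trivial, these sheaves form a $d$-Calabi–Yau collection with $d=\dim X\le3$. The quotient is Hom-finite because $X$ is projective. The same holds for $X'$, so Theorem 1.3 applies.

In case (2), $D^b(\operatorname{coh}X)$ is the quotient of an admissible subcategory of the derived category of the blow-up of the nodes. The kernel is generated by a spherical collection [KS23] (Section 5). An admissible subcategory of a smooth and proper category is smooth and proper, so Theorem 1.2 applies. $\square$

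**Remark 6.2.** Here are two consequences for K3 surfaces.

1. Let $X,X'$ be derived equivalent projective K3 surfaces with rational double points. Theorem 1.6 and [Orl97] give a Hodge isometry between the Mukai lattices of their minimal resolutions. It identifies the root lattices spanned by the exceptional curves.
2. The Kuznetsov component of a cubic fourfold with one node is the quotient of the derived category of a sextic K3 surface by a spherical object [CGG+] (Theorems 1.5 and 1.8). By Theorem 1.2, it determines that K3 surface up to derived equivalence.
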